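\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cW}{{\cal W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{When the zeta-function on the generalised cone\\ has a pole at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\zeta$-function of the Laplace operator on a compact generalised cone of
dimension $D$ may have a pole at $s=0$. Geometric conditions which force this
pole have so far been confined to $D\leq4$ and to special bases. We show that,
for every even $D$, the residue has a definite sign and is comparable to a
squared Sobolev norm of the curvature of the cone, provided the sectional
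curvature of the base is close to $1$. For $D=6$ the answer is sharp: if the
curvature operator of the base is at most $2$, the pole is absent exactly when
the base has constant curvature $1$ or $2$. Every non-flat Ricci-flat
six-dimensional cone also has the pole. For odd $D$, an analogous result holds
for Euclidean cones whose base has a boundary.
\end{abstract}

Quantum fields meet conical singularities in many places, from cosmic strings
and global monopoles to the Euclidean description of horizons and the
degenerations of Calabi--Yau spaces. The spectral theory of a cone with an
arbitrary base goes back to Cheeger \cite{cheeger} and was developed by
Br\"uning and Seeley \cite{bs} and by Bordag, Kirsten and Dowker \cite{bkd}.
Cognola and Zerbini \cite{cz} showed that the $\zeta$-function of the compact
cone may have a simple pole at the origin, so that the one-loop effective action
needs an additional subtraction, and they expressed the residue as a spectral
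coefficient of the base. That coefficient is a sum of many curvature terms of
both signs, and the formula alone does not say whether the pole is there.
To our knowledge the best answer is due to Suleymanova \cite{sul1,sul2}.
She proved that in four dimensions the residue vanishes only for flat cones.
In higher dimensions she studied bases of constant curvature $\kappa$ and found
that this criterion fails: in six dimensions the residue vanishes for
$\kappa=1$ and also for $\kappa=2$. The corresponding logarithmic divergence
for one particular Ricci-flat cone, the conifold, was computed by Fiset and
Walcher \cite{fw}. Here we decide whether the pole is present for large classes
of bases without any symmetry, in all even dimensions and, allowing a boundary,
in all odd ones.

Let us first recall the setting. The cone $\R^+\times\M^N$, of dimension
$D=N+1$, has the metric $dr^2+r^2d\sigma_N^2$, where the base $\M^N$ is compact,
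connected and smooth. Except in statement (D) below, the base has no boundary.
We denote by $L_D$ the non-negative Laplace operator on functions (Friedrichs
extension) and put
\begin{equation}
L_N=-\Delta_N+\rho^2,\qquad \rho=\frac{N-1}2,\qquad
\Tr e^{-tL_N}\sim\sum_{n\geq0}K_n\,t^{(n-N)/2}.
\end{equation}
For the cone truncated at a finite radius one has \cite{cheeger,bkd,cz}
\begin{equation}
\zeta(s|L_D)=\frac{K_D}{2\sqrt{4\pi}}\,\frac1s+O(1),\qquad s\to0 .
\label{pole}
\end{equation}
We shall also use the local form of this result \cite{cheeger,cz,sul1}:
the term independent of $t$ in the short-time expansion of the diagonal heat
kernel, integrated over the base at fixed $r$, is
\begin{equation}
\left[\int_{\M^N}e^{-tL_D}(r,\tau;r,\tau)\,d\tau\right]_{t^0}
=\frac{K_D}{\sqrt{4\pi}}\,r^{-D}.
\label{local}
\end{equation}
For a closed base $K_D$ vanishes when $D$ is odd.

Components always refer to orthonormal frames, with the sign convention that
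$R_{ijij}$ is a sectional curvature. The curvature operator on two-forms is
normalised to be the identity on the unit sphere. We write $\nabla$ for the
connection of the base and $\bn$ for that of the cone. The curvature of the cone
vanishes when one of its arguments is radial. Its other components are
$r^{-2}T_{ijkl}$, where
\begin{equation}
T_{ijkl}=R^{\,\rm base}_{ijkl}-(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
\end{equation}
Thus the cone is flat exactly when the base is a spherical space form of
curvature $1$. For any tensor on a closed manifold we set
$\|T\|_q^2=\sum_{i=0}^q\int|\nabla^iT|^2$. The traceless Ricci tensor and the
Weyl tensor of the base are called $E$ and $W$.

The results are the following.

\medskip\noindent
{\bf (A)} {\it Let $D=2m\geq6$. There are positive constants $\delta_D$, $c_D$,
$C_D$, depending only on $D$, such that, whenever all sectional curvatures of
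the base lie in $[1-\delta_D,1+\delta_D]$,
\begin{equation}
c_D\,\|T\|_{m-2}^2\leq(-1)^mK_D\leq C_D\,\|T\|_{m-2}^2 .
\label{A}
\end{equation}
For these bases the pole is present if and only if the cone is not flat.}

\medskip\noindent
{\bf (B)} {\it Let $D=6$. Suppose that at each point of the base either the
curvature operator is at most $2$ or all sectional curvatures are at most
$11/8$. Write the scalar curvature of the base as $20(1+k)$, so that $k\leq1$.
Then
\begin{equation}
45360\,(4\pi)^{5/2}K_6\leq
-\int_{\M^5}\left[49920\,k^2(1-k)+5|E|^2+8|W|^2\right].
\label{B}
\end{equation}
For these bases the pole is absent if and only if the base has constant
curvature $1$ or $2$.}

\medskip\noindent
{\bf (C)} {\it Let $D=6$ and let the cone be Ricci-flat. Then
\begin{equation}
45360\,(4\pi)^{5/2}K_6=\int_{\M^5}\left[\,|\nabla W|^2+8|W|^2\right],
\label{C}
\end{equation}
and the pole is present if and only if the cone is not flat.}

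\medskip\noindent
{\bf (D)} {\it Let $D=2n+1\geq3$. Let the base be a domain of the unit sphere
$S^N$ with smooth non-empty boundary $\Sigma$, on which the Dirichlet condition
is imposed, and let $B$ be the second fundamental form of $\Sigma$ in $S^N$.
There are positive constants $\delta_D$, $c_D$, $C_D$, depending only on $D$,
such that $\max|B|\leq\delta_D$ implies
\begin{equation}
c_D\,\|B\|^2_{n-1}\leq|K_D|\leq C_D\,\|B\|^2_{n-1}.
\label{D}
\end{equation}
For these bases the pole is present if and only if the cone is not a half-space.}

\medskip
In (A) nothing is assumed about the volume of the base or the derivatives of its
curvature. In (B) no lower curvature bound is needed, so that all cones of
non-positive curvature are included. Moreover, (B) shows that the two examples
of Ref.~\cite{sul2} are the only ones among all metrics with curvature operator
at most $2$. We shall see that the constant $2$ cannot be increased, and that in
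(A) the constant $\delta_D$ must decrease at least as fast as $D^{-2}$.
Statement (C) covers the cones over all Sasaki--Einstein five-manifolds, and the
sign it gives is opposite to that in (A) and (B). Finally, the half-space in (D)
is an exception to the remark in Ref.~\cite{cz} that a base with boundary always
produces the pole. Statement (D) shows that it is an isolated exception.

We turn to the proofs. The idea is to compute $K_D$ on the cone and not on the
base, because on the cone the radial derivatives of the curvature control the
curvature itself. Give $\bn^j\Rm$ the weight $j+2$. A scalar curvature invariant
$I$ of weight $D$ is proportional to $r^{-D}$, and we denote by $\av{I}$ its
integral over the base at $r=1$. If the diagonal heat kernel is expanded as
$(4\pi t)^{-D/2}\sum_j u_jt^j$, then Eq.~(\ref{local}) says that
\begin{equation}
K_D=(4\pi)^{-N/2}\av{u_m},\qquad D=2m .
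\label{um}
\end{equation}

Two rules govern $\av{\,\cdot\,}$. First, we may integrate by parts. Indeed a
vector field with components proportional to $r^{1-D}$ has the same flux through
all the level sets of $r$, so its divergence integrates to zero over the base.
Second, if an invariant $I$ of weight $D$ has zero integral on every closed
$D$-manifold, then $\av I=0$. To see this, give $S^1\times\M^N$ the metric
$e^{2\varphi(v)}(dv^2+d\sigma_N^2)$, where $\varphi'=1$ on one arc of length
$\ell$, $\varphi'=-1$ on another arc of length $\ell$, and the two arcs are
joined by pieces on which $\varphi'$ has a fixed profile. Over the two arcs the
metric is that of the cone. Since integrals of weight $D$ are invariant under
constant rescalings, the integral of $I$ is $2\ell\av I$ plus a number
independent of $\ell$, and the rule follows. Integrated formulae for $u_m$,
known on closed manifolds, can therefore be inserted in Eq.~(\ref{um}).

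We also need an estimate, which we state so that it applies to both (A) and (D).
Let $T$ be a tensor on the closed base of a cone. Let $\bar T$ be the tensor on
the cone with tangential components $r^{-w}T$, $w\geq1$, and no other
components. The letter $C$ will stand for constants depending only on the
dimension, on $w$, and on the types and orders of the expressions involved.
The frame is parallel along the rays and, at $r=1$,
\begin{equation}
\bn_{e_a}e_b=\nabla_{e_a}e_b-\delta_{ab}\,\partial_r,\qquad
\bn_{e_a}\partial_r=e_a .
\label{conn}
\end{equation}
Hence each component of $\bn^j\bar T$ is a linear combination, with constant
coefficients, of components of $T,\dots,\nabla^jT$. The purely tangential
components are those of $\nabla^jT$ plus lower derivatives. Furthermore, the
radial derivative of $\bn^j\bar T$ is $-(j+w)\bn^j\bar T$. By induction on $j$
we obtain, at $r=1$,
\begin{equation}
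|\bn^j\bar T|\leq|\bn^{j+1}\bar T|,\qquad
C^{-1}\sum_{i\leq j}|\nabla^iT|^2\leq|\bn^j\bar T|^2
\leq C\sum_{i\leq j}|\nabla^iT|^2 .
\label{equiv}
\end{equation}
Let $q\geq1$ and $\delta=\max|T|$. Let $J$ be a complete contraction of
$p\geq3$ factors $\bn^{j_1}\bar T,\dots,\bn^{j_p}\bar T$, with
$\sum j_a\leq2q$ and with total weight $\sum(j_a+w)$ equal to the dimension of
the cone. We claim that
\begin{equation}
|\av J|\leq C\,\delta^{p-2}\,\|T\|_q^2 .
\label{cubic}
\end{equation}
If one factor carries more than $q$ derivatives, we integrate by parts until it
carries $q$. The other factors then carry at most $q$ altogether. We may thus
assume $j_a\leq q$ for all $a$. Since $p\geq3$, there are integers $j_a'$ with
$j_a\leq j'_a\leq q$ and $\sum j_a'=2q$, and by Eq.~(\ref{equiv}) we have
$|J|\leq C\prod_a|\bn^{j'_a}\bar T|$. Hamilton's interpolation inequality
\cite[Cor.~12.6]{hamilton} states that on a closed manifold, with a constant
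independent of the metric,
\begin{equation}
\|\nabla^iT\|_{L^{2q/i}}\leq C\,\delta^{1-i/q}\,\|\nabla^qT\|_{L^2}^{i/q},
\qquad 0\leq i\leq q .
\end{equation}
Interpolating between this and $\|\nabla^iT\|_{L^2}\leq\|T\|_q$ gives
\begin{equation}
\|\nabla^iT\|_{L^{2q/j}}\leq C\,\delta^{1-j/q}\,\|T\|_q^{j/q},
\qquad 0\leq i\leq j\leq q .
\end{equation}
By Eq.~(\ref{equiv}) the same bound holds for $\bn^j\bar T$ at $r=1$.
H\"older's inequality with the exponents $2q/j_a'$ now proves Eq.~(\ref{cubic}).

To prove (A) we combine this estimate with the leading terms of the heat
coefficients, as is done in the compactness theorems for isospectral sets
\cite{melrose,ops}. Put $q=m-2\geq1$, and write $\simeq$ for equality of
integrals up to a universal combination of complete contractions with at least
three curvature factors. Branson, Gilkey and {\O}rsted \cite{bgo} and Avramidi
\cite{avramidi} proved that on closed manifolds
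\begin{equation}
u_m\simeq(-1)^m\varepsilon_m
\left[(m^2-m-1)|\bn^qS|^2+2|\bn^q\Ric|^2\right],\qquad
\varepsilon_m=\frac{1}{2^{m+1}(2m+1)!!},
\label{lead}
\end{equation}
where $S$ is the scalar curvature. Up to terms quadratic in the curvature, the
Bianchi identities give
\begin{align*}
\bar\Delta R_{ijkl}&=\bn_i\bn_kR_{jl}-\bn_i\bn_lR_{jk}
-\bn_j\bn_kR_{il}+\bn_j\bn_lR_{ik},\\
\bn_i\bn_kR_{ijkl}&=\bar\Delta R_{jl}-\tfrac12\bn_j\bn_lS .
\end{align*}
Inserting these in $|\bn^q\Rm|^2\simeq R_{ijkl}(-\bar\Delta)^qR_{ijkl}$ and
integrating by parts, we get
$|\bn^q\Rm|^2\simeq4|\bn^q\Ric|^2-|\bn^qS|^2$. We use this to eliminate $\Ric$
from Eq.~(\ref{lead}). The terms omitted have $p\geq3$ factors and
$2m-2p\leq2q$ derivatives, so Eq.~(\ref{cubic}) applies to them with $w=2$.
For $\delta=\max|T|\leq1$ we find
\begin{equation}
\left|(-1)^m\av{u_m}-\varepsilon_m
\av{\left(m^2-m-\tfrac12\right)|\bn^qS|^2+\tfrac12|\bn^q\Rm|^2}\right|
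\leq C\,\delta\,\|T\|_q^2 .
\end{equation}
By Eq.~(\ref{equiv}) the second average lies between $C^{-1}\|T\|_q^2$ and
$C\|T\|_q^2$. Since sectional curvatures determine the curvature tensor linearly,
$\delta\leq C\delta_D$. Taking $\delta_D$ small and using Eq.~(\ref{um}), we
obtain Eq.~(\ref{A}).

In six dimensions the cubic terms are known and can be treated without any
smallness assumption. Sakai's formula \cite{sakai}, which Tanno \cite{tanno}
used to recognise constant curvature on smooth manifolds, gives
\begin{align}
45360\av{u_3}={}&\av{-142|\bn S|^2-26|\bn\Ric|^2-7|\bn\Rm|^2+Q},
\label{sakai}\\
Q={}&35S^3-42S|\Ric|^2+42S|\Rm|^2-36\tr\Ric^3\nonumber\\
&+20R_{ij}R_{kl}R_{ikjl}-8R_{ij}R_{iabc}R_{jabc}+24I_1,\nonumber
\end{align}
where $I_1=R_{ijkl}R_{klab}R_{abij}$. At $r=1$ we have $\Rm=T$, $S=20k$, and
$\Ric$ equals $P_{ij}=4k\delta_{ij}+E_{ij}$. In $|\bn\Rm|^2$ the radial
derivative contributes $4|T|^2$ and, by Eq.~(\ref{conn}), each of the four
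indices of $\Rm$ contributes $|T|^2$ when it is radial. Counting in the same way
for $\Ric$ and $S$,
\begin{equation}
\begin{aligned}
&|\bn S|^2=|\nabla S|^2+4S^2,\qquad
|\bn\Ric|^2=|\nabla P|^2+6|P|^2,\\
&|\bn\Rm|^2=|\nabla T|^2+8|T|^2 .
\end{aligned}
\label{grad}
\end{equation}

Part of the term $|\nabla P|^2$ can be used to remove one of the cubic
invariants. Choose a frame in which $P$ and $E$ are diagonal, with eigenvalues
$P_i$ and $E_i$. The sectional curvatures of the base are $1+T_{ijij}$, and
$\nabla_iP_{ij}=\frac12\nabla_jS$. Commuting derivatives on the base gives
\begin{align*}
\int\left[\tfrac14|\nabla S|^2-\nabla_lP_{ij}\nabla_iP_{lj}\right]
&=\int\sum_{i<j}(1+T_{ijij})(P_i-P_j)^2=\int G,\\
G&=5|E|^2+\tr P^3-P_{ij}P_{kl}T_{ikjl}.
\end{align*}
Hence $-\int|\nabla P|^2\leq\int G$. We apply this to $20$ of the $26$ units of
$|\nabla P|^2$ and discard the remaining tangential derivatives, which gives
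\begin{equation}
45360\av{u_3}\leq\int_{\M^5}F,\qquad
F=-568S^2-156|P|^2-56|T|^2+Q+20G .
\label{F}
\end{equation}
It remains to bound $F$ at each point.

Let $\cT$ and $\cW$ be the operators defined by $T$ and $W$ on the
ten-dimensional space of two-forms. Let $\cE$ be the operator with eigenvalue
$E_i+E_j$ on $e_i\wedge e_j$. Then $\cT=k+\frac13\cE+\cW$, the three terms are
orthogonal with respect to the trace, and
\begin{gather*}
\tr\cE^2=3|E|^2,\qquad \tr\cW^2=\tfrac14|W|^2,\qquad
|T|^2=4\tr\cT^2,\qquad I_1=8\tr\cT^3,\\
|P|^2=80k^2+|E|^2,\qquad \tr P^3=320k^3+12k|E|^2+\tr E^3,\\
P_{ij}T_{iabc}T_{jabc}=16k\tr\cT^2+2\tr(\cE\cT^2).
\end{gather*}
Substituting in Eq.~(\ref{F}),
\begin{align}
F={}&-239680k^2+207680k^3-(56+1032k)|E|^2-16\tr E^3\nonumber\\
&+(3232k-224)\tr\cT^2-16\tr(\cE\cT^2)+192\tr\cT^3 .
\label{F2}
\end{align}
For a real number $c$, to be chosen later, put
\[
A=1-\cT,\qquad X=\cT-c-\tfrac1{24}\cE=(k-c)+\tfrac7{24}\cE+\cW .
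\]
Expanding $\tr(AX^2)$ and using $\tr\cT=10k$ and $\tr(\cT\cE)=|E|^2$, we have
\begin{align*}
192\tr\cT^3-16\tr(\cE\cT^2)={}&-192\tr(AX^2)+(192+384c)\tr\cT^2-3840kc\\
&+1920(1-k)c^2-16(1+c)|E|^2+\tfrac13\tr(A\cE^2).
\end{align*}
Since $\tr\cT^2=10k^2+\frac13|E|^2+\frac14|W|^2$, Eq.~(\ref{F2}) becomes the
identity
\begin{align}
F={}&-192\tr(AX^2)+1920(1-k)\left[(c-k)^2-126k^2\right]
+(808k+96c-8)|W|^2\nonumber\\
&+\tfrac13(136k+336c-248)|E|^2-16\tr E^3+\tfrac13\tr(A\cE^2).
\label{F3}
\end{align}

We estimate the last two terms. Under either hypothesis of (B), the diagonal
entries $A_{ij}=1-T_{ijij}$, $i\neq j$, are non-negative. They satisfy
$\sum_{j\neq i}A_{ij}=4(1-k)-E_i$ and $\sum_{i<j}A_{ij}=10(1-k)$. Therefore
\[
\tr(A\cE^2)=\sum_{i<j}A_{ij}(E_i+E_j)^2
\leq2\sum_{i<j}A_{ij}(E_i^2+E_j^2)=8(1-k)|E|^2-2\tr E^3,
\]
and $\mu=-\min_iE_i$ obeys $0\leq\mu\leq6(1-k)$. As $E$ is traceless,
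$\mu^2\leq\frac45|E|^2$, and so
\[
0\leq\sum_i(E_i+\mu)\left(E_i-\tfrac\mu4\right)^2
=\tr E^3+\tfrac\mu2|E|^2+\tfrac5{16}\mu^3\leq\tr E^3+\tfrac{3\mu}4|E|^2 .
\]
Thus $-\tr E^3\leq\frac92(1-k)|E|^2$, and the last two terms of Eq.~(\ref{F3})
add up to at most $\left(\frac83+75\right)(1-k)|E|^2$. We arrive at
\begin{align}
F\leq{}&-192\tr(AX^2)+1920(1-k)\left[(c-k)^2-126k^2\right]\nonumber\\
&+(808k+96c-8)|W|^2+\tfrac13(336c-97k-15)|E|^2 .
\label{F4}
\end{align}

Under the first hypothesis of (B) we have $A\geq0$. Under the second, the
curvature operator $H=\frac38-\cT$ has non-negative sectional curvature. Every
two-form in five dimensions belongs to $\Lambda^2V$ for some four-dimensional
subspace $V$. Let $H_V$ be the restriction of the quadratic form $H$ to
$\Lambda^2V$. By Thorpe's theorem \cite{thorpe}, non-negative sectional
curvature in four dimensions implies $H_V+f*\geq0$ for some real $f$, where $*$
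is the Hodge star. By the Bianchi identity, the traces of $H_V$ on self-dual and
on anti-self-dual forms both equal $\frac12\tr H_V$. Hence
$|f|\leq\frac16\tr H_V\leq\frac16\tr H$, and
$H\geq-\frac16\tr H=-\frac53\left(\frac38-k\right)$. This means
$A\geq\frac53k$. Under either hypothesis, then, $A\geq0$ where $k\geq0$, and
$A\geq\frac53k$ where $k<0$.

Where $k\geq0$ we choose $c=-9k$ and drop the first term of Eq.~(\ref{F4}):
\[
F\leq-49920k^2(1-k)-(8+56k)|W|^2-\left(5+\tfrac{3121}3k\right)|E|^2 .
\]
Where $k<0$ we choose $c=2k$. Then
\[
-192\tr(AX^2)\leq-320k\tr X^2
=-320k\left(10k^2+\tfrac{49}{192}|E|^2+\tfrac14|W|^2\right),
\]
and Eq.~(\ref{F4}) gives
\[
F\leq-240000k^2(1-k)-3200k^3-(8-920k)|W|^2-(5-110k)|E|^2 ,
\]
in which $-k^3\leq k^2(1-k)$. In both cases
$F\leq-49920k^2(1-k)-5|E|^2-8|W|^2$, which proves Eq.~(\ref{B}). If $K_6=0$,
then $E=W=0$ and, the base being connected, $k\equiv0$ or $k\equiv1$.
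Conversely, these two cases give $K_6=0$, by Ref.~\cite{sul2} or by
Eq.~(\ref{K6}) below. This completes the proof of (B).

For a Ricci-flat cone $T=W$, and Eq.~(\ref{sakai}) reduces to
$45360\av{u_3}=\av{24I_1-7|\bn\Rm|^2}$. The Bianchi identities give
Lichnerowicz's formula
\[
\tfrac12\bar\Delta|\Rm|^2=|\bn\Rm|^2-I_1-4I_2,\qquad
I_2=R_{ikjl}R_{kalb}R_{aibj},
\]
whose left-hand side is a divergence of weight $6$. At each point the curvature
of the cone is a Weyl tensor on a five-dimensional space, and antisymmetrising
over six indices yields the known identity $I_1=2I_2$ \cite{jp}. Hence
$\av{|\bn\Rm|^2}=3\av{I_1}$ and
\begin{equation}
45360\av{u_3}=3\av{I_1}=\av{|\bn\Rm|^2}.
\label{RF}
\end{equation}
Together with Eq.~(\ref{grad}) this proves (C).

In the situation of (D) the cone is a domain in $\R^D$. Its boundary is the
$2n$-dimensional cone over $\Sigma$, whose second fundamental form $\bar B$ has
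tangential components $r^{-1}B$ and no others. For a smooth function $f$
compactly supported away from the vertex, the $t^0$ term of $\Tr(fe^{-tL_D})$ is
a boundary integral of $fb$, plus terms containing normal derivatives of $f$
\cite{bg}. Here $b$ is a universal combination of complete contractions of the
tensors $\bn^j\bar B$, of weight $2n$, where $\bn^j\bar B$ has weight $j+1$.
Take $f=f(r)$ equal to $1$ for $0\leq\ln r\leq\ell$, and cut it off at both ends
with fixed profiles in $\ln r$. Comparing the coefficients of $\ell$ here and in
Eq.~(\ref{local}), we get $K_D=\sqrt{4\pi}\av b$, the average now being an
integral over $\Sigma$.

There is no linear term in $b$, because it would have an odd number of indices.
Let $n\geq2$. By the equations of Codazzi and Gauss, $\bn^j\bar B$ is totally
symmetric up to cubic terms. Up to terms of higher degree, integration by parts
therefore turns each quadratic contraction into
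$\pm\bar B_{ij}\bar\Delta^{n-1}\bar B_{ij}$ or
$\pm(\tr\bar B)\bar\Delta^{n-1}\tr\bar B$. These two agree after two more
integrations by parts, since $\bn_i\bn_j\tr\bar B=\bar\Delta\bar B_{ij}$ up to
cubic terms. For $n=1$ they agree pointwise, because $\bar B$ has rank at most
one. Thus
\begin{equation}
\av b=\beta_n\av{|\bn^{n-1}\bar B|^2}
+\av{\text{terms with at least three factors}}
\label{bn}
\end{equation}
with a universal constant $\beta_n$. To find it, apply the same reduction to
the product of a planar domain with a flat torus. Melrose \cite{melrose} proved
that the coefficient of $t^{n-1/2}$ in the Dirichlet heat trace of a planar
domain is $\gamma_n\int(\kappa^{(n-1)})^2ds$ plus terms of higher degree in the
boundary curvature $\kappa$ and its derivatives, with $\gamma_n\neq0$. Hence
$\beta_n=(4\pi)^{1-D/2}\gamma_n\neq0$. For $n=1$ the last term in
Eq.~(\ref{bn}) is absent. For $n\geq2$ its monomials have $p\geq3$ factors and
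$2n-p\leq2(n-1)$ derivatives. Eqs.~(\ref{equiv}) and (\ref{cubic}), with $w=1$
and $q=n-1$, now give Eq.~(\ref{D}). If $B=0$, every component of $\Sigma$ is a
great sphere. Any two great spheres meet, so the base is a hemisphere. This
proves (D).

The role of the hypotheses is illustrated by a sphere of curvature $\kappa>1$,
a base already considered in Refs.~\cite{bkd,sul2}. Let $N=2\rho+1\geq5$ be odd
and put $Y^2=\rho^2(1-1/\kappa)$. The eigenvalues of $L_N$ are
$\kappa(y^2-Y^2)$, $y=\rho,\rho+1,\dots$, with multiplicities
$\frac2{(N-1)!}\prod_{j=0}^{\rho-1}(y^2-j^2)$. By Poisson summation, the sum
over $y$ in the heat trace may be replaced by an integral over $(0,\infty)$, with
an exponentially small error. The coefficient of $t^{1/2}$ in
$e^{\kappa tY^2}\int_0^\infty y^{2a}e^{-\kappa ty^2}dy$ is
\[
\frac{\sqrt\kappa\;\Gamma(a+\frac12)\,Y^{2a+2}}{2\,(a+1)!}
=\frac{2\sqrt\kappa}{\sqrt\pi}\int_0^Yy^{2a}\sqrt{Y^2-y^2}\,dy ,
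\]
and therefore
\begin{equation}
K_D=\frac{4\sqrt\kappa}{\sqrt\pi\,(N-1)!}
\int_0^Y\sqrt{Y^2-y^2}\;\prod_{j=0}^{\rho-1}(y^2-j^2)\,dy .
\label{sphere}
\end{equation}
For $D=6$ this reads
\begin{equation}
K_6=\frac{\sqrt\pi}6\,\kappa^{-5/2}(\kappa-1)^2(\kappa-2),
\label{K6}
\end{equation}
which changes sign at $\kappa=2$. The sign change survives small smooth
perturbations of the metric. Hence every metric on $S^5$ close enough to the
round one can be rescaled so that $K_6=0$, with curvature operator close to $2$.
This shows that the bound $2$ in (B) is optimal.

For $D\geq8$ the integral in Eq.~(\ref{sphere}) has the sign $(-1)^m$ at $Y=1$.
At $Y=2$ the integrand has that sign on $(0,1)$ and the opposite sign on $(1,2)$.
For $0<x<1$, Euler's product for the sine gives
\[
\prod_{j\geq1}\frac{|j^2-(1+x)^2|}{j^2-(1-x)^2}=\frac{1-x}{1+x},
\]
and the factors with $j\geq2$ are smaller than $1$. The ratio of the moduli of
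the integrand at $1+x$ and at $1-x$ is thus at least
\[
\left(\frac{1+x}{1-x}\right)^2\,\frac{1-x}{1+x}\,
\sqrt{\frac{4-(1+x)^2}{4-(1-x)^2}}
=\sqrt{\frac{(1+x)(3+x)}{(1-x)(3-x)}}>1 .
\]
It follows that $K_D$ vanishes for some $Y\in(1,2)$, where the cone is not flat.
Since $Y<2$ means $\kappa-1<4/(\rho^2-4)$, any constant admissible in (A)
satisfies
\begin{equation}
\delta_D<\frac{16}{(D-6)(D+2)},\qquad D\geq8 .
\end{equation}

Statement (C) can be compared with the conifold. There the base has volume
$16\pi^3/27$ and the non-zero eigenvalues of $\cW$ are $4,-2,-2$, so that
$I_1=384$. Eqs.~(\ref{um}) and (\ref{RF}) give $K_6/\sqrt{4\pi}=2/8505$. This
is the coefficient of the logarithm of the radial cutoff in Eq.~(5.14) of
Ref.~\cite{fw}.

Some comments are in order. For the cones described in (A)--(D), the additional
subtraction in the one-loop effective action noticed in Ref.~\cite{cz} is really
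needed, except when the cone is flat in (A) and (C), when the base has constant
curvature $1$ or $2$ in (B), and when the cone is a half-space in (D).
There is also a consequence for inverse spectral theory. On a closed space with
finitely many exactly conical points, each point adds the term
$-K_D\ln t/(2\sqrt{4\pi})$ to the heat trace \cite{cheeger,sul1}. If all the
bases satisfy the hypothesis of one and the same statement among (A), (B) and
(C), these terms cannot cancel. The space is then not isospectral to any smooth
closed manifold, unless every base is one of the exceptions just listed.
Our argument gives no explicit value of $\delta_D$ in (A) for $D\geq8$, and it
does not treat even $D$ when the base has a boundary. We also do not know
whether the sectional curvature bound $11/8$ in (B) can be raised to $2$.

\end{document}
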